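\documentclass[preprint,amsmath,amssymb,nofootinbib]{revtex4}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\eff}{\mathrm{eff}}
\begin{document}

\title{Bose-Einstein condensation temperature of a weakly coupled
boson-fermion mixture through third order in the boson-fermion
scattering length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the weak-coupling expansion of the Bose-Einstein condensation
temperature $T_c$ of a uniform boson-fermion mixture at any mass ratio and
fermion degeneracy. The result is complete through second order in both
scattering lengths and includes the third order in the boson-fermion
scattering length $a_{bf}$. The existing weak-coupling formula keeps only
the static fermion-induced attraction. We show that the frequency and
momentum dependence of the induced interaction contributes at the same
order, and we obtain this term in closed form. The $a_{bf}^3$ term is reduced
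to convergent integrals, which we evaluate for heavy fermions and for a
degenerate Fermi sea of equal mass. The condensation line does not meet the
mechanical instability at the ideal-gas temperature $T_0$. For equal masses
it ends below $T_0$ at every fermion density, by an amount linear in the
boson-boson scattering length. For light nondegenerate fermions it ends
above $T_0$.
\end{abstract}
\maketitle

\section{Introduction}

The temperature of Bose-Einstein condensation (BEC) in a uniform gas is a
direct probe of correlations, because a mean field leaves it unchanged. For
a one-component gas of density $n_b$ and scattering length $a_{bb}>0$, the
leading shift from the ideal value $T_0$ comes from critical fluctuations
\cite{Baym}. Its coefficient is known from lattice simulations \cite{MC}.
Arnold, Moore and Tom\'a\v{s}ik \cite{AMT} obtained the next order,
\begin{equation}
\frac{\Delta T_c}{T_0}=c_1a_{bb}n_b^{1/3}
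+\left[c_2'\ln(a_{bb}n_b^{1/3})+c_2''\right]a_{bb}^2n_b^{2/3}+\cdots ,
\label{pure}
\end{equation}
with $\Delta T_c=T_c-T_0$, $c_1=1.32(2)$, $c_2'=19.7518$ and $c_2''=75.7(4)$.

Less is known when single-component fermions are added. In a trap, the shift
is governed by the density profiles \cite{trap}. For the uniform mixture,
$T_c$ has been computed numerically in $T$-matrix approximations designed
for resonant pairing \cite{FP,Kharga}. These sum the boson-fermion ladder,
but do not treat the critical fluctuations behind Eq.~(\ref{pure}).

The closest earlier work is that of Shirasaki, Nakano and Yabu \cite{SNY},
who considered weak coupling. They found a shift proportional to
$g_{bb}-g_{bf}^2\,\partial n_f/\partial\mu_f$, the boson repulsion minus the
static induced attraction. Their self-consistent approximation gives a
coefficient of about $2.9$ in place of $c_1$. They concluded that the BEC
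line meets the density instability at $T_0$, where this coupling vanishes.
They dropped the self-energy diagram with one fermion polarization because
it is infrared regular. That diagram is of order $a_{bf}^2$, however, and so
is the induced attraction that they kept.

In this paper we calculate the missing term and go one order further. The
main result is Eq.~(\ref{main}). It extends Eq.~(\ref{pure}) to the mixture,
and it gives the leading and next-to-leading orders in the regime where
repulsion and induced attraction compete. We use the dimensional reduction
of Refs.~\cite{Baym,AMT}, from which we take the only nonperturbative input.
As usual in that method, remainders are determined by power counting and are
not bounded in the mathematical sense.

\section{Model Hamiltonian}

With $\hbar=k_B=1$, boson field $\psi$ and fermion field $\chi$, we take
\begin{equation}
H=\int d^3x\left[\psi^\dagger\Big(-\frac{\nabla^2}{2m_b}-\mu_b\Big)\psi
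+\chi^\dagger\Big(-\frac{\nabla^2}{2m_f}-\mu_f\Big)\chi
+\frac{g_{bb}}2\psi^\dagger\psi^\dagger\psi\psi
+g\,\psi^\dagger\psi\,\chi^\dagger\chi\right].
\end{equation}
We abbreviate $a=a_{bb}$ and $b=a_{bf}$. Then $g_{bb}=4\pi a/m_b$ and
$g\equiv g_{bf}=2\pi b/m_r$, where $m_r$ is the reduced mass. Linear
ultraviolet divergences are absorbed in the scattering lengths. The range of
the potentials is taken to be much smaller than $|b|$, so effective-range
and $p$-wave terms are dropped. Either sign of $b$ is allowed. For $b>0$ we
consider the atomic gas without dimers.

Let $\beta=1/T$, $\zeta=\zeta(3/2)$, and
\begin{equation}
\lambda=\sqrt{\frac{2\pi}{m_bT}},\quad
\lambda_f=\sqrt{\frac{2\pi}{m_fT}},\quad
\gamma=\frac{m_f}{m_b},\quad \eta=\frac{m_f-m_b}{m_f+m_b},
\end{equation}
so that $\beta g=2b\lambda^2/(1+\eta)$. We expand in $a/\lambda$ and
$b/\lambda$ at fixed $\gamma$ and $n_f/n_b$. Logarithms are not shown in
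$O(\cdot)$ symbols. Repulsion and induced attraction compete when
$a\sim b^2/\lambda$.

For a fermion fugacity $z$ it is convenient to define
\begin{equation}
\cS_s\,\varphi(s)=\frac1{2i}\int_{1/2-i\infty}^{1/2+i\infty}
\frac{z^s\varphi(s)}{\sin\pi s}\,ds .
\end{equation}
For $z<1$ this is the series $\sum_{s\ge1}(-1)^{s-1}z^s\varphi(s)$, and the
integral continues it to all $z>0$. The Fermi distribution is
$f_k=\cS_s\,e^{-s\beta k^2/2m_f}$. With $F_\nu(z)=\cS_s\,s^{-\nu}=-\Li_\nu(-z)$,
the ideal Fermi gas has
\begin{equation}
n_f=F_{3/2}(z)/\lambda_f^3,\qquad
\Pi_0\equiv\partial n_f/\partial\mu_f=\beta F_{1/2}(z)/\lambda_f^3 .
\label{ideal}
\end{equation}

\section{BEC transition temperature}

Write $P=(\omega,\mathbf p)$, $\varepsilon_p=p^2/2m_b$,
$\int_p=\int d^3p/(2\pi)^3$ and $\sum_P=T\sum_\omega\int_p$. At the transition
the boson self-energy satisfies $\Sigma(0)=\mu_b$. The critical density is
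therefore
\begin{equation}
n_c(T)=\sum_P\frac{e^{i\omega0^+}}{-i\omega+\varepsilon_p+\Sigma(P)-\Sigma(0)} .
\label{nc}
\end{equation}
Its ideal value is $n_0=\zeta/\lambda^3$.

\subsection{Separation of scales}

Fermionic Matsubara frequencies never vanish, so fermion propagators decay
exponentially, over a length of order $\lambda$. They can be integrated out
perturbatively together with the nonstatic boson modes. The static mode
$\psi_0$ is left with the local action
\begin{equation}
S_3=\beta\int d^3x\left[\frac{|\nabla\psi_0|^2}{2m_b}-\mu_3|\psi_0|^2
+\frac{g_\eff}2|\psi_0|^4+\frac{g_6}6|\psi_0|^6+\cdots\right],
\qquad g_\eff\equiv\frac{4\pi a_\eff}{m_b}.
\label{S3}
\end{equation}
Two ranges of momentum contribute to $n_c-n_0$.

The soft range $p\sim a_\eff/\lambda^2$ is nonperturbative. For $g_\eff>0$
and no higher operators, the critical value of $\langle|\psi_0|^2\rangle$ in
the theory (\ref{S3}) differs from its free value by \cite{MC,AMT}
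\begin{equation}
\delta n_{\rm soft}=-\frac32\,c_1\zeta^{4/3}\,\frac{a_\eff}{\lambda^4}.
\label{soft}
\end{equation}
In the hard range, $p\sim1/\lambda$ or $\omega\neq0$, Eq.~(\ref{nc}) can be
expanded in $\Sigma(P)-\Sigma(0)$. We denote the terms of order $b^2$ and
$b^3$ by $\delta n_2$ and $\delta n_3$. Nothing is counted twice, because the
first-order self-energy of the theory (\ref{S3}) is a constant and cancels in
$\Sigma(P)-\Sigma(0)$.

The other effects of the fermions are of higher order.
\begin{itemize}
\item A single boson-fermion vertex can only form a tadpole, which shifts a
chemical potential. Hence there are no terms of order $b$, $ab$ or $a^2b$.
\item The normalization of $\psi_0$ and the derivative
$\partial\mu_3/\partial\mu_b$ change by $O(b^2)$. They multiply
Eq.~(\ref{soft}) and give $O(a_\eff b^2)$. Soft corrections to the internal
lines of the hard diagrams are of the same order.
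\item The marginal coupling $g_6=O(b^3)$ also multiplies Eq.~(\ref{soft}).
Operators with more gradients or fields bring further powers of the soft
momentum.
\item The critical value of $\mu_3$ is $O(a_\eff^2)$. Together with the purely
bosonic hard diagrams, it gives the second-order term of Eq.~(\ref{pure}).
Using $a_\eff$ for $a$ in that term changes it by $O(ab^2,b^4)$.
\end{itemize}
It remains to find $g_\eff$, $\delta n_2$ and $\delta n_3$.

\subsection{Boson self-energy through third order}

We absorb all tadpoles in $z$ and in a shifted boson chemical potential
$\mu=-\alpha T$, and use
\begin{equation}
G(P)=\frac1{-i\omega+\varepsilon_p-\mu},\qquad
S(K)=\frac1{-i\nu+\xi_k},\qquad \xi_k=\frac{k^2}{2m_f}-T\ln z .
\end{equation}
Equation (\ref{ideal}) then fixes $z$ up to $O(b^2)$. This is sufficient,
since $z$ enters only terms that are already $O(b^2)$.

A vacuum diagram with two or three boson-fermion vertices and no tadpoles has
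one boson loop and one fermion loop. With three vertices the loops have two
relative orientations. The contributions to the grand potential density are
\begin{equation}
\Phi_2=\frac{g^2}2\sum_QL(Q)^2,\qquad
\Phi_3=-\frac{g^3}3\sum_Q\left[L(Q)^3+X(Q)^3\right].
\label{Phi}
\end{equation}
Here $Q=(\nu,\mathbf q)$ is fermionic, and with the Bose distribution $N_p$,
\begin{align}
L(Q)&=\sum_KS(K)G(Q-K)=\int_k\left[
\frac{1+N_{q-k}-f_k}{\varepsilon_{q-k}-\mu+\xi_k-i\nu}-\frac{2m_r}{k^2}\right],\\
X(Q)&=\sum_PS(P+Q)G(P)=\int_p\frac{N_p+f_{p+q}}{\xi_{p+q}-\varepsilon_p+\mu-i\nu}.
\end{align}
The subtraction in $L$ renormalizes $g$. Differentiating with respect to $G$
gives
\begin{equation}
\Sigma_2(P)=g^2\sum_KS(K)L(P+K),\qquad
\Sigma_3(P)=-g^3\sum_KS(K)\left[L(P+K)^2+X(K-P)^2\right].
\label{Sigma}
\end{equation}

One fermion loop passes through all the vertices of these diagrams. Hence
$\Sigma_j$ decays exponentially in position space, even at $\mu=0$. This has
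two consequences.

First, $\Sigma_j(0,\mathbf p)-\Sigma_j(0)=O(p^2)$ uniformly as $\mu\to0^-$.
The hard contributions are therefore infrared convergent:
\begin{equation}
\delta n_j=-\sum_PG(P)^2\left[\Sigma_j(P)-\Sigma_j(0)\right]\Big|_{\mu=0}
=\lim_{\mu\to0^-}\left[\Sigma_j(0)\,\frac{\beta\,\Li_{1/2}(e^{-\alpha})}{\lambda^3}
-\frac{\partial\Phi_j}{\partial\mu}\right].
\label{master}
\end{equation}
The second form follows from $\partial G/\partial\mu=G^2$.

Second, $G$ may be expanded in $\alpha$ at fixed position. Its leading change
is the constant $n_s=-2\sqrt{\pi\alpha}/\lambda^3$. In position space
$\Sigma_2=-g^2\Pi G$, where the fermion polarization $\Pi$ integrates to
$\Pi_0$. Thus
\begin{equation}
\Sigma_2(0)=\sigma-g^2\Pi_0n_s+O(\alpha),
\label{sigmadef}
\end{equation}
where $\sigma$ is the value at $\mu=0$.

\subsection{Effective boson-boson coupling}

Consider diagrams with four $\psi_0$ legs and at most three boson-fermion
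vertices. The legs are distributed among the vertices as $(2,2)$, $(2,2,0)$
or $(2,1,1)$. The second case is a tadpole and is already included in $z$.

For constant $\rho=|\psi_0|^2$, a vertex with two legs shifts $\mu_f$ by
$-g\rho$. The first case is thus the $\rho^2$ term of $-P_f(\mu_f-g\rho)$,
where $P_f$ is the ideal fermion pressure. The third is the $\rho^2$ term of
$\rho\,\sigma(\mu_f-g\rho)$. The $\rho^3$ term of $-P_f$ gives $g_6$. Therefore
\begin{equation}
g_\eff=g_{bb}-g^2\Pi_0-2g\,\beta z\frac{\partial\sigma}{\partial z}
+O(a^2,ab^2,b^4),\qquad
g_6\simeq\frac{g^3\beta^2F_{-1/2}(z)}{\lambda_f^3}.
\label{geff}
\end{equation}
The $O(a^2)$ term is already included in $c_2''$. From now on $g_\eff$ and
$a_\eff$ refer to the three terms displayed. The first two are the coupling
of Ref.~\cite{SNY}. The third has the form familiar from the interaction
between Fermi polarons \cite{YP}.

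\subsection{Second-order contribution}

Carrying out the frequency sum in Eq.~(\ref{Phi}) gives the principal-value
integral
\begin{equation}
\Phi_2=-g^2\int_p\int_k\int_q
\frac{N_pf_k\,(N_{p+q}-f_{k-q})}{\varepsilon_{p+q}+\xi_{k-q}-\varepsilon_p-\xi_k}.
\label{Phi2}
\end{equation}
Appendices A and B evaluate this integral and take the limit in
Eq.~(\ref{master}). The result is
\begin{equation}
\delta n_2=\frac{4b^2}{\lambda^5}\,I(z,\eta),\qquad I=I_{\rm ex}+I_{\rm pol},
\label{dn2}
\end{equation}
where, with $x=(1-\eta^2)r$ and $y=(1-\eta^2)r'$,
\begin{align}
I_{\rm ex}&=\frac{\gamma^{3/2}}{1+\eta}\,\cS_s\sum_{r,r'\ge1}\frac{W}{\sqrt{rr's}},
\qquad
W=\frac{\eta s\,[\,s(x-\eta^3y)+(1-\eta)xy\,]}
{(s+y)(\eta^2s+x)(sx+\eta^2sy+xy)},
\label{Iex}\\
I_{\rm pol}&=\gamma(1+\eta)\,\cS_s\cS_{s'}\sum_{r\ge1}\sqrt{\frac{ss'}r}\,
\frac{s+\eta s'}{(s+s')(s+\eta^2s')\,[\,r(s+\eta^2s')+(1-\eta^2)ss'\,]} .
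\label{Ipol}
\end{align}
The first term is the exchange interaction between thermal bosons. The second
is the change in the dispersion of a single boson. The same calculation gives
\begin{align}
\frac{\sigma}{g^2\beta}={}&\frac{1-\eta}{\lambda_f^6}\,\cS_s\cS_{s'}
\frac{s+\eta s'}{\sqrt{ss'}\,(s+s')(s+\eta^2s')}\nonumber\\
&-\frac{1+\eta}{\lambda^3\lambda_f^3}\,\cS_s\sum_{r\ge1}\frac1{\sqrt{rs}}
\left[\frac1{s+x}-\frac{\eta}{\eta^2s+x}\right],
\label{sigma}
\end{align}
which makes $g_\eff$ explicit through order $b^3$.

\subsection{Third-order contribution}

Equations (\ref{Sigma}) and (\ref{master}) express $\delta n_3$ as a
convergent integral. A real-frequency form of $\Phi_3$ is useful for taking
limits. A fermionic frequency sum obeys
\[
T\sum_\nu Z(i\nu)=-\int\frac{d\omega}\pi\,
\frac{{\rm Im}\,Z(\omega+i0)}{e^{\beta\omega}+1}.
\]
Also ${\rm Im}\,Z^3=3\,\mathcal Q[Z]\,{\rm Im}\,Z$, where
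$\mathcal Q[Z]=({\rm Re}\,Z)^2-({\rm Im}\,Z)^2/3$. This combination is known
from Fermi-gas ladders \cite{Kaiser}.

Since $X^3=O(\omega^{-3})$, we have $\int d\omega\,{\rm Im}\,X^3=0$. We may
therefore subtract $1$ from the Fermi factor in the $X$ term. On shell, the
thermal factors reduce to $N_pf_k$ for $L$ and to $-N_p(1-f_k)$ for $X$. Hence
\begin{equation}
\Phi_3=g^3\int_p\int_kN_p\left\{f_k\,\mathcal Q[L]-(1-f_k)\,\mathcal Q[X]\right\}.
\label{Phi3}
\end{equation}
Here $L$ is taken at frequency $\xi_k+\varepsilon_p-\mu$ and momentum
$\mathbf k+\mathbf p$. The function $X$ is taken at frequency
$\xi_k-\varepsilon_p+\mu$ and momentum $\mathbf k-\mathbf p$, and its term is
integrated first at fixed $\mathbf k-\mathbf p$.

\section{Density correlation function and mechanical instability}

Define $T_e$ by $n_0+\delta n_2+\delta n_3=n_b$. By Eq.~(\ref{soft}), this is
the limit of $T_c$ as $a_\eff\to0^+$, that is, the end point of the BEC line.

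Above $T_e$, let $\kappa$ be the inverse correlation length. For
$|a_\eff|/\lambda^2\ll\kappa\ll1/\lambda$ the theory (\ref{S3}) is
perturbative. The soft density is $n_s=-\kappa/\lambda^2$, and
$\mu_3=-\kappa^2/2m_b+2g_\eff n_s$. The leading terms are therefore
\begin{equation}
\kappa\lambda=\frac{3\zeta}2\,\frac{T-T_e}{T_0},\qquad
\frac{\partial\mu_b}{\partial n_b}\bigg|_{\mu_f}
=\frac{\kappa\lambda^2}{m_b}+2g_\eff .
\label{comp}
\end{equation}
The derivative is the inverse of the boson density correlation function, and
local stability requires it to be positive. The normal phase is thus locally
stable whenever $(T-T_e)/T_0\gg|a_\eff|n_b^{1/3}$. As $a_\eff\to0^-$, the
unstable region closes on $T_e$.

Setting the derivative to zero gives the criterion of Ref.~\cite{SNY}, with
the offset $T_e$ and with the exchange factor $2$ known for attractive bosons
\cite{MB}. The expansion parameter $a_\eff/(\kappa\lambda^2)$ is no longer
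small there, so we do not claim the coefficient of that line.

The nature of the end point is set by the sign of $g_6$, which is that of $b$.
For $b<0$ the potential $g_{bb}\rho^2/2-P_f(\mu_f-g\rho)$ is unbounded below,
and collapse is discontinuous \cite{CR}. Our expansion then describes the
metastable dilute branch. A scaling estimate from Eq.~(\ref{S3}) puts the
barrier protecting it at order $T(\lambda/|b|)^{3/2}$.

For $b>0$ the end point is tricritical. On the side $g_\eff<0$, coexistence
occurs when the potential equals $g_6\rho(\rho-\rho_1)^2/6$. This requires
$\rho_1=3|g_\eff|/2g_6$ and $\kappa^2=3m_bg_\eff^2/4g_6$. By Eq.~(\ref{comp}),
phase separation sets in at
\begin{equation}
\frac{T_{\rm ps}-T_e}{T_0}\simeq\frac{\lambda|g_\eff|}{\zeta}\sqrt{\frac{m_b}{3g_6}},
\qquad \frac{b^4}{\lambda^3}\ll|a_\eff|\ll\frac{b^2}{\lambda}.
\end{equation}
This result is controlled, because
$|a_\eff|/(\kappa\lambda^2)\sim(b/\lambda)^{3/2}$ on this line. The upper
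bound on $|a_\eff|$ makes the $\rho^4$ term negligible.

\section{Result and discussion}

We now solve $n_c(T_c)=n_b$, using $n_0\propto T^{3/2}$. For $a_\eff>0$,
\begin{equation}
\boxed{\begin{aligned}
\frac{\Delta T_c}{T_0}={}&c_1a_\eff n_b^{1/3}+D_2\,b^2n_b^{2/3}+D_3\,b^3n_b\\
&+\left[c_2'\ln(a_\eff n_b^{1/3})+c_2''\right]a_\eff^2n_b^{2/3}
+O(a^3,ab^2,b^4),
\end{aligned}}
\label{main}
\end{equation}
where
\begin{equation}
D_2=-\frac{8\,I(z,\eta)}{3\zeta^{5/3}},\qquad
D_3=-\frac{2\,\delta n_3}{3b^3n_b^2}.
\end{equation}
All coefficients are evaluated at $T_0$, with $z$ fixed by
$\gamma^{3/2}F_{3/2}(z)=\zeta\,n_f/n_b$. The length $a_\eff$ is given by
Eqs.~(\ref{geff}) and (\ref{sigma}).

For $a\sim|b|$, Eq.~(\ref{main}) is complete through second order. For
$a\sim b^2/\lambda$, its first line is complete through order $b^3$, and its
second line is of the order of the remainder. The end point is
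\begin{equation}
T_e/T_0=1+D_2\,b^2n_b^{2/3}+D_3\,b^3n_b+O(b^4).
\label{Te}
\end{equation}
The $D_2$ term is absent from Ref.~\cite{SNY}, as are all terms odd in $b$.
The odd terms distinguish attractive from repulsive mixtures.

\subsection{Equal masses}

For $\eta=0$ we have $W=0$, so the exchange term vanishes at every degeneracy.
In Eq.~(\ref{Ipol}), applying $z\partial_z$ cancels the denominator $s+s'$ and
the expression factorizes. Using $1/(r+s')=\int_0^1dt\,t^{r+s'-1}$, we obtain
\begin{equation}
I(z,0)=\int_0^z\frac{dz'}{z'}F_{1/2}(z')J(z'),\qquad
J(z)=\int_0^1\frac{dt}t\,\Li_{1/2}(t)\,F_{-1/2}(zt).
\label{Ieq}
\end{equation}
The same steps applied to Eq.~(\ref{sigma}) give
\begin{equation}
a_\eff=a-\frac{2b^2}\lambda F_{1/2}(z)
-\frac{8b^3}{\lambda^2}\left[F_{1/2}(z)^2-J(z)\right].
\label{aeq}
\end{equation}

The function
\[
\frac{F_{-1/2}(z)}z=\frac1{\sqrt\pi}\int_0^\infty
\frac{u^{-1/2}e^{-u}\,du}{(1+ze^{-u})^2}
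\]
is positive and decreasing. Hence $F_{-1/2}(zt)\ge tF_{-1/2}(z)$ for $t\le1$.
It follows that
\begin{equation}
J\ge C\,F_{-1/2},\qquad I\ge\frac C2\,F_{1/2}^2,\qquad
C=\sum_{r\ge1}\frac1{\sqrt r\,(r+1)}\simeq1.860 .
\end{equation}
Thus $D_2<0$ at every fermion density.

At the end point, $a=2b^2F_{1/2}/\lambda$ to leading order. To that order
Eq.~(\ref{Te}) becomes
\begin{equation}
\frac{T_0-T_e}{T_0}=\frac{4I}{3\zeta^{4/3}F_{1/2}}\,an_b^{1/3}
\;\ge\;0.344\,F_{1/2}(z)\,an_b^{1/3}.
\end{equation}
The intersection points quoted in Ref.~\cite{SNY} for $n_f/n_b=2$, $1$, $1/2$
correspond to $F_{1/2}\simeq1.99$, $1.40$, $0.90$. In these three mixtures the
coefficient of $an_b^{1/3}$ is therefore at least $0.68$, $0.48$ and $0.31$.
Reference \cite{SNY} has zero in each case.

\subsection{Degenerate Fermi sea}

Let $m_f=m_b$ and $n_f\gg n_b$, with $k_F=(6\pi^2n_f)^{1/3}$. Then
$\ln z\simeq k_F^2\lambda^2/4\pi$, $F_{1/2}\simeq2\sqrt{\ln z/\pi}$ and
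$J\simeq\zeta F_{-1/2}$. Equation (\ref{Ieq}) gives $I\simeq(2\zeta/\pi)\ln z$,
and Appendix C gives $D_3$. Keeping the leading form of each coefficient,
\begin{align}
\frac{\Delta T_c}{T_0}\simeq{}&c_1n_b^{1/3}
\left[a-\frac2\pi k_Fb^2\Big(1+\frac4\pi k_Fb\Big)\right]\nonumber\\
&-\frac43\Big(\frac{k_Fb}\pi\Big)^2
-\frac89\Big(\frac{2\pi^2}3-1\Big)\Big(\frac{k_Fb}\pi\Big)^3 .
\label{degen}
\end{align}
The second line is $m_b/m^*-1$, where $m^*$ is the effective mass of a Fermi
polaron. Its quadratic term agrees with the known result \cite{polaron}, which
checks Eq.~(\ref{Ieq}). The ratio of the $D_2$ term to the static induced term
is $0.63\,(n_f/n_b)^{1/3}$. In a dense Fermi sea, the $D_2$ term is thus the
main effect of the fermions on $T_c$.

\subsection{Unequal masses}

For $z\ll1$ we have $I_{\rm pol}=O(z^2)$, and $I_{\rm ex}$ reduces to its $s=1$
term. If $m_f<m_b$, then $\eta<0$ and every $W$ in Eq.~(\ref{Iex}) is negative.
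Light nondegenerate fermions therefore give $D_2>0$ and $T_e>T_0$.

For $m_f\to\infty$ at fixed $n_f$, the fermions become static annealed
scatterers. With $\kappa_\omega=\sqrt{-2m_bi\omega}$, the self-energies at
$\mu=0$ are
\[
\Sigma_2=n_fgb\,\kappa_\omega,\qquad \Sigma_3=-4\pi n_fb^3\,i\omega ,
\]
and $\sigma=0$. We insert these in Eq.~(\ref{master}) and use
\[
\int_pG^2=\frac{m_b^2}{2\pi\kappa_\omega},\qquad
\sum_{\omega\ne0}e^{i\omega0^+}=-1,\qquad
\sum_Pi\omega\,G^2=\sum_P(\varepsilon_pG^2-G)=\frac{n_0}2 .
\]
This gives $\delta n_2=2\pi n_fb^2/\lambda^2$ and $\delta n_3=2\pi n_fb^3n_0$.
With $a_{\rm ind}=n_f\lambda^2b^2/2$, the first line of Eq.~(\ref{main}) becomes
\begin{equation}
\frac{\Delta T_c}{T_0}=c_1(a-a_{\rm ind})n_b^{1/3}
-\frac{8\pi}{3\zeta^{4/3}}\,a_{\rm ind}n_b^{1/3}-\frac{4\pi}3n_fb^3 .
\end{equation}
The second term is $1.76$ times the static induced term. It coincides with the
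shift found by Lopatin and Vinokur \cite{LV} for white-noise disorder of
strength $g^2n_f$. Appendix B recovers it independently from Eq.~(\ref{Iex}).

\section{Summary and outlook}

Equation (\ref{main}) gives the BEC temperature of the uniform mixture through
second order in $a_{bb}$ and third order in $a_{bf}$, with a remainder that
starts at $a_{bb}^3$, $a_{bb}a_{bf}^2$ and $a_{bf}^4$. The shift is not
determined by the static effective coupling alone, even at leading order. As a
result the BEC line ends at the temperature (\ref{Te}), which can lie on either
side of $T_0$.

The coefficients $D_2$ and $a_\eff$ are in closed form for all masses and
densities. We have evaluated $D_3$ only in two limits. Elsewhere it is given by
the integrals (\ref{Sigma}) and (\ref{master}), which could be tabulated
numerically. At order $a_{bf}^4$ a boson-boson-fermion three-body coupling
enters $g_\eff$, so we expect that the two scattering lengths no longer
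determine $T_c$.

\appendix

\section{Gaussian average of the energy denominator}

Let a particle of mass $m_1$ scatter from $\mathbf p$ to
$\mathbf p'=\mathbf p+\mathbf q$ off a particle of mass $m_2$ and initial
momentum $\mathbf k$. The energy change is
\begin{equation}
\Delta=\mathbf q\cdot\left[\frac{\mathbf p+\mathbf p'}{2m_1}
-\frac{\mathbf k}{m_2}+\frac{\mathbf q}{2m_2}\right].
\end{equation}
We average the principal value of $1/\Delta$ with the normalized weight
proportional to
$\exp[-\beta(rp^2/2m_1+r'p'^2/2m_1+sk^2/2m_2)]$.

The vector $\mathbf q$ is Gaussian, with variance $t^2=m_1T(1/r+1/r')$ per
component. At fixed $\mathbf q$ we have $\Delta=q(cq+Y)$, where $Y$ is a
centered Gaussian of variance $v^2$, and
\begin{equation}
c=\frac1{2m_2}+\frac{r-r'}{2m_1(r+r')},\qquad
v^2=\frac T{m_1(r+r')}+\frac T{m_2s}.
\end{equation}
The average of $1/(cq+Y)$ over $Y$ is $\int_0^\infty du\,\sin(ucq)\,e^{-v^2u^2/2}$.
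The average of $\sin(ucq)/q$ over $\mathbf q$ is $uc\,e^{-t^2c^2u^2/2}$. Hence
$\langle1/\Delta\rangle=c/(v^2+t^2c^2)$. For $\eta=(m_2-m_1)/(m_2+m_1)$ this
equals
\begin{equation}
E_\eta(r,r',s)=\frac{\beta(1+\eta)(r-\eta r')}
{(r+r')\left[\eta^2/r+1/r'+(1-\eta^2)/s\right]} .
\label{E}
\end{equation}
The formula extends analytically to arguments with positive real parts, where
the denominator cannot vanish. For $\eta=0$ it gives triple sums of the type
found by Huang, Yang and Luttinger \cite{HYL}.

\section{Second-order sums}

Insert $N_p=\sum_{r\ge1}e^{-r(\alpha+\beta\varepsilon_p)}$ and
$f_k=\cS_s\,e^{-s\beta k^2/2m_f}$ in Eq.~(\ref{Phi2}). By Eq.~(\ref{E}),
$\Phi_2=\Phi_{\rm ex}+\Phi_{\rm pol}$ with
\begin{align}
\Phi_{\rm ex}&=-\frac{g^2}{\lambda^6\lambda_f^3}\,\cS_s\sum_{r,r'}
\frac{e^{-\alpha(r+r')}E_\eta(r,r',s)}{(rr's)^{3/2}},\\
\Phi_{\rm pol}&=\frac1{\lambda^3}\sum_r\frac{e^{-\alpha r}}{r^{3/2}}\,\bar e(r),
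\qquad
\bar e(r)=\frac{g^2}{\lambda_f^6}\,\cS_s\cS_{s'}\frac{E_{-\eta}(s,s',r)}{(ss')^{3/2}} .
\end{align}

In $\Phi_{\rm ex}$, the derivative with respect to $\mu$ cancels the denominator
$r+r'$:
\begin{equation}
-\frac{\partial\Phi_{\rm ex}}{\partial\mu}
=\frac{g^2\beta^2(1+\eta)}{\lambda^6\lambda_f^3}\,\cS_s\sum_{r,r'}
\frac{e^{-\alpha(r+r')}}{\sqrt{rr's}}\,\frac{x-\eta y}{sx+\eta^2sy+xy}.
\end{equation}
We now use the algebraic identity
\begin{equation}
\frac{x-\eta y}{sx+\eta^2sy+xy}=\frac1{s+y}-\frac\eta{\eta^2s+x}+W .
\label{split}
\end{equation}
On the contour, $|W|$ is at most a constant times $|s|(1+|s|)/rr'$. The sum
containing $W$ therefore converges absolutely at $\alpha=0$. The other two terms
factorize into $\Li_{1/2}(e^{-\alpha})$ times a single sum.

In $\Phi_{\rm pol}$ we write $\bar e(r)=\bar e(\infty)+[\bar e(r)-\bar e(\infty)]$.
The bracket is $O(1/r)$, so its contribution to $\partial\Phi_{\rm pol}/\partial\mu$
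also converges at $\alpha=0$. Using $\beta g=2b\lambda^2/(1+\eta)$ and
$\lambda^2/\lambda_f^2=\gamma$, we find
\begin{equation}
-\frac{\partial\Phi_2}{\partial\mu}
=-\tilde\sigma(\alpha)\,\frac{\beta\,\Li_{1/2}(e^{-\alpha})}{\lambda^3}
+\frac{4b^2}{\lambda^5}\,(I_{\rm ex}+I_{\rm pol})+o(1).
\label{dPhi}
\end{equation}
Here $\tilde\sigma(\alpha)$ is the expression (\ref{sigma}) for $\sigma$ with
$e^{-\alpha r}$ inserted in the sum over $r$.

The limit in Eq.~(\ref{master}) is finite, while
$\Li_{1/2}(e^{-\alpha})\simeq\sqrt{\pi/\alpha}$ diverges. Hence
$\tilde\sigma(0)=\sigma$, which establishes Eq.~(\ref{sigma}). At large $r$ the
square bracket in Eq.~(\ref{sigma}) is $1/[(1+\eta)r]+O(r^{-2})$. It follows that
\[
\tilde\sigma(\alpha)=\sigma-g^2\Pi_0\,
\frac{\Li_{3/2}(e^{-\alpha})-\zeta}{\lambda^3}+O(\alpha)
=\sigma-g^2\Pi_0n_s+O(\alpha).
\]
By Eq.~(\ref{sigmadef}), $\tilde\sigma-\Sigma_2(0)=O(\alpha)$. The first term of
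Eq.~(\ref{dPhi}) thus cancels in Eq.~(\ref{master}), which leaves
Eq.~(\ref{dn2}).

As a check, let $\eta\to1$ at fixed $n_f$, so that only $s=1$ matters. At
$\eta=1$ the function $W$ is antisymmetric in $x$ and $y$, and it sums to zero.
The $O(1-\eta)$ remainder gives a Riemann sum. From Eq.~(\ref{split}), for
$\eta>0$,
\begin{equation}
\int_0^\infty\!\!\int_0^\infty\frac{W\,dx\,dy}{\sqrt{xy}}
=\pi\int_0^\infty dy\left[\frac1{\sqrt y}-\frac1{\sqrt{1+y}}
-\frac\eta{(1+y)^{3/2}}\right]=2\pi(1-\eta).
\end{equation}
Hence $I_{\rm ex}\to\pi n_f\lambda^3/2$, while $I_{\rm pol}\to0$. This gives
$\delta n_2=2\pi n_fb^2/\lambda^2$, as in Sec.~V\,C.

\section{Degenerate limit at equal masses}

For $k_F\lambda\gg1$, the part of $\Phi_j$ linear in $N_p$ dominates. The terms
with more Bose factors describe interactions between polarons, and they are
smaller by at least a factor $1/k_F\lambda$.

Write the linear part as $\int_pN_pe_j(p)$. By Eq.~(\ref{master}) it contributes
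$-\int_p(\partial N_p/\partial\mu)[e_j(p)-e_j(0)]$ to the critical density. If
$e_j(p)-e_j(0)\simeq A_j\varepsilon_p$, this equals $-3A_jn_0/2$, and so
$\Delta T_c/T_0$ changes by $A_j$.

Set $m_b=m_f=k_F=1$, so that $g=4\pi b$, and use the zero-temperature Fermi
distribution. Define
\[
h(u)=u+\frac{1-u^2}2\ln\left|\frac{1+u}{1-u}\right| .
\]
At $N_p=0$, integration over the Fermi sphere gives the on-shell values
\begin{equation}
{\rm Re}\,L=-\frac{h(u_+)+h(u_-)}{4\pi^2|\mathbf k+\mathbf p|},\qquad
{\rm Re}\,X=-\frac{h(u_0)}{4\pi^2|\mathbf k-\mathbf p|},
\end{equation}
where $u_\pm=(|\mathbf k+\mathbf p|\pm|\mathbf k-\mathbf p|)/2$ and
$u_0=\mathbf k\cdot(\mathbf k-\mathbf p)/|\mathbf k-\mathbf p|$.

In Eq.~(\ref{Phi3}), the imaginary parts are nonzero only in a shell
$|k-1|=O(p^2)$. They are $O(p^2)$ there and can be dropped. Thus
\begin{equation}
e_2=-g^2\int_{k<1}{\rm Re}\,L,\qquad
e_3=g^3\left[\int_{k<1}({\rm Re}\,L)^2-\int_{k>1}({\rm Re}\,X)^2\right].
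\end{equation}
Let $\theta$ be the angle between $\mathbf k$ and $\mathbf p$. To order $p^2$,
\[
u_+=k+\frac{p^2\sin^2\theta}{2k},\qquad
u_0=k-\frac{p^2\sin^2\theta}{2k},\qquad h(u_-)=2p\cos\theta .
\]
Averaging over $\theta$, with $h=h(k)$, we obtain
\begin{align}
A_2&=\frac43\Big(\frac b\pi\Big)^2\int_0^1(h'-2)\,dk,\\
A_3&=\frac43\Big(\frac b\pi\Big)^3\left\{
\int_0^1\Big[\frac{h^2}{k^2}+\frac{(h^2)'}k-\frac{8h}k+4\Big]dk
-\int_1^\infty\Big[\frac{h^2}{k^2}-\frac{(h^2)'}k\Big]dk\right\}.
\end{align}
The logarithmic singularity of $h'$ at $k=1$ is integrable. Since $h(0)=0$ and
$h(1)=1$, we have $A_2=-(4/3)(b/\pi)^2$, in agreement with Eq.~(\ref{Ieq}).

The last integral in $A_3$ has integrand $-(h^2/k)'$ and equals $1$. For the
first integral, put $\ell=\ln[(1+k)/(1-k)]$. The substitution $k=\tanh t$ gives
the following integrals over $(0,1)$:
\[
\int\frac\ell k=\frac{\pi^2}4,\quad \int k\ell=1,\quad
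\int\ell^2=\frac{\pi^2}3,\quad \int\frac{\ell^2}{k^2}=\frac{2\pi^2}3,\quad
\int k^2\ell^2=\frac{\pi^2}9+\frac43 .
\]
Therefore $\int_0^1h/k=1/2+\pi^2/8$ and $\int_0^1h^2/k^2=1/3+5\pi^2/18$.
Integration by parts gives $\int_0^1(h^2)'/k=1+\int_0^1h^2/k^2$. The first
integral in $A_3$ is then $5/3-4\pi^2/9$, and
\begin{equation}
A_3=-\frac89\Big(\frac{2\pi^2}3-1\Big)\Big(\frac b\pi\Big)^3 .
\end{equation}
This is the last term of Eq.~(\ref{degen}).

\end{document}
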